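# The semiclassical trace formula without cleanness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a trace formula for arbitrary smooth Hamiltonian flows. If the set of ε-periodic points has volume $O(\varepsilon^{2n+1-k})$, then the trace is $h^{(1-k)/2}$ times an explicit integral for $k$-dimensional Hausdorff measure, up to $o(h^{(1-k)/2})$. The volume condition always holds when $k$ is the maximal nullity of a periodic point. The periodic set may be singular or of Cantor type, the periods may vary, the monodromy may have any Jordan form, and the energy may be critical. As an application we prove the Creagh–Littlejohn formula for compact symmetry groups.

## 1. Introduction

### Setting

Let $H\in C^\infty(\mathbb R^{2n};\mathbb R)$ be bounded below, with
$$|\partial^\alpha H|\le C_\alpha\langle H\rangle,\qquad \langle H(z)\rangle\le C\langle H(z')\rangle\langle z-z'\rangle^{C}.$$
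Let $\hat H$ be its Weyl quantization and $U(t)=e^{-it\hat H/h}$. Put $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ and $\omega(a,b)=\langle Ja,b\rangle$, and let $\Phi_t$ be the flow of $X=J\nabla H$.

Fix a bounded open interval $\Delta\ni E$ with $H^{-1}(\overline\Delta)$ compact, and put $\Omega=H^{-1}(\Delta)$. We do not assume that $E$ is a regular value. For $\psi\in C_c^\infty(\Delta)$ and $\hat f\in C_c^\infty(\mathbb R)$, the object of study is
$$\mathcal G_E(h)=\operatorname{Tr}\Big(\psi(\hat H)f\Big(\frac{E-\hat H}{h}\Big)\Big).$$
More generally, for $\chi\in C_c^\infty(\mathbb R\times\Omega)$ let
$$G_\chi(h)=\frac1{2\pi}\int e^{itE/h}\operatorname{Tr}\big(U(t)\psi(\hat H)\operatorname{Op}_h^w(\chi(t,\cdot))\big)\,dt .$$
If $\chi=\hat f(t)a(z)$ with $a=1$ near $H^{-1}(\operatorname{supp}\psi)$, then $G_\chi=\mathcal G_E+O(h^\infty)$ by the functional calculus of [HR].

On $\mathbb R\times\Omega$ define
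$$F(t,z)=\big(E-H(z),\,J(\Phi_tz-z)\big),\qquad \mathcal C=F^{-1}(0).$$
At $p=(t,z)\in\mathcal C$, let $\mathcal A(p)=\int_0^t\xi\cdot\dot x\,ds$ be the action and $M=d\Phi_t(z)$ the monodromy. Put
$$L=dF(p)=\begin{pmatrix}0&-\nabla H^T\\-\nabla H&J(M-I)\end{pmatrix},\qquad \mathcal N(p)=\ker L,\qquad \nu(p)=\dim\mathcal N(p).$$
Let $\mathcal C_k=\{p\in\mathcal C:\nu(p)=k\}$. An open subset of $\mathcal C$ is *clean* if it is a submanifold with tangent spaces $\mathcal N(p)$. At a regular energy, $1\le\nu\le 2n-1$.

### Previous results

*Clean flows.* A clean component of dimension $k$ contributes an expansion of order $h^{(1-k)/2}$ [DG, Me1, PU, CRR]. Duistermaat and Guillemin [DG] describe the leading density invariantly. Meinrenken [Me2] relates its phase to the Conley–Zehnder index. Combescure, Ralston and Robert [CRR] reduce the Hessian to a bordered matrix equivalent to $L$.

Cassanas [Ca] computes the *square* of the density in terms of $M$. He assumes that $E$ is regular, the flow is clean, the set of periods is finite, and $(M-I)^2=0$ on the generalized eigenspace of $1$. He leaves open a rigorous general derivation of the Creagh–Littlejohn formula [CL].

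*Arbitrary flows.* At a regular energy, Petkov and Popov [PP] obtain the term of order $h^{1-n}$, with error $o(h^{1-n})$, without assuming cleanness. This is the case $k=2n-1$. Families of periodic orbits of Liouville measure zero are absorbed in the error.

Particular degenerate situations have been treated separately: see [Po] for degenerate trajectories and [BPU, Cm] for critical energies. Volumes of recurrence sets have been used for upper bounds on Weyl remainders; see [Sa]. I know of no earlier general formula that gives the coefficient of $h^{(1-k)/2}$, for $k<2n-1$, without cleanness.

### The new result

Write $\det'T$ for the product of the nonzero singular values of a matrix $T$. Attach two numbers to $p=(t,z)\in\mathcal C$.

* $\mu(p)\in\frac12\mathbb Z$ is the Robbin–Salamon index [RS1] of the path $d\Phi_{\lambda t}(z)$, $0\le\lambda\le1$. Our normalization is as follows. For a path with $\dot M=J\Gamma M$ and nondegenerate crossings, the index is the sum of the signatures of $\Gamma|_{\ker(M-I)}$, endpoints having weight $\frac12$. It is additive under concatenation and invariant under homotopies with fixed endpoints.
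* $\sigma(p)=\operatorname{sign}dH(v)\in\{0,\pm1\}$ if $(M-I)v=X(z)$ has a solution $v$, and $\sigma(p)=0$ otherwise. The proof of Lemma 4 shows that the choice of $v$ is irrelevant.

Define
$$d(p)=\frac{e^{i\pi(\sigma(p)-2\mu(p))/4}}{\sqrt{\det' L(p)}}.\tag{1}$$
Let $\mathcal H^k$ be Hausdorff measure, normalized to agree with Euclidean volume on submanifolds.

**Theorem 1.** Let $k\in[0,2n+1]$ be real. Suppose that $\operatorname{supp}\chi$ has a bounded open neighbourhood $\mathcal U\subset\mathbb R\times\Omega$ with
$$\operatorname{vol}\{p\in\mathcal U:|F(p)|\le\varepsilon\}=O(\varepsilon^{2n+1-k}).\tag{$V_k$}$$
Then $\mathcal H^k(\mathcal C_k\cap\mathcal U)<\infty$, $d\in L^2(\mathcal C_k\cap\mathcal U,\mathcal H^k)$, and
$$G_\chi(h)=\frac{(2\pi h)^{(1-k)/2}}{2\pi}\Big(\psi(E)\int_{\mathcal C_k}\chi(p)\,e^{i\mathcal A(p)/h}\,d(p)\,\mathrm d\mathcal H^k(p)+o(1)\Big).\tag{2}$$
Moreover:

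**(a)** $(V_k)$ always holds for $k=\max\{\nu(p):p\in\mathcal C\cap\operatorname{supp}\chi\}$. For this $k$, formula (2) needs no assumption on the flow.

**(b)** Suppose $\mathcal C\cap\operatorname{supp}\chi$ lies in a connected clean set of dimension $k$. Then $\mathcal A$ and $\sigma-2\mu$ are constant on that set, and the error has an expansion $e^{i\mathcal A/h}\sum_{l\ge1}c_lh^l$.

**(c)** If $H$ is real analytic on $\Omega$, the error $o(1)$ is $O(h^\delta)$ for some $\delta>0$.

Part (b), with (1), removes from the main theorem of [Ca] the assumptions on the energy, the periods and the Jordan form, and it fixes the sign of $d$. The principal novelty is (2) for non-clean flows. It applies even when $\nu>k$ at some points and $d$ is unbounded.

When $\mathcal H^k(\mathcal C_k)=0$, formula (2) gives only the bound $o(h^{(1-k)/2})$. It does not determine the exact order of, say, an isolated degenerate orbit.

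Section 2 proves the analytic core, a stationary phase theorem for singular critical sets. Sections 3–5 deduce Theorem 1. Section 6 proves the Creagh–Littlejohn formula, and Section 7 gives examples.

## 2. Stationary phase under a volume condition

We write $\operatorname{sgn}$ for the signature of a symmetric matrix, possibly degenerate.

**Theorem 2.** Let $D\subset\mathbb R^N$ be bounded and open, and let $\phi\in C^\infty(D;\mathbb R)$ have bounded Hessian. Suppose that $0\le r\le N$ and $\operatorname{vol}\{|\nabla\phi|\le\varepsilon\}\le C_0\varepsilon^r$ for all $\varepsilon>0$. Put
$$Z_j=\{\nabla\phi=0,\ \operatorname{rank}\phi''=j\}.$$
Then $\int_{Z_r}(\det'\phi'')^{-1}\mathrm d\mathcal H^{N-r}<\infty$, and for $a\in C_c^\infty(D)$,
$$(2\pi h)^{-r/2}\int e^{i\phi/h}a=\int_{Z_r}e^{i\phi/h}a\,\mathrm d\mathfrak m+o(1),\qquad \mathrm d\mathfrak m=\frac{e^{i\pi\operatorname{sgn}\phi''/4}}{\sqrt{\det'\phi''}}\,\mathrm d\mathcal H^{N-r}.$$

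One cannot simply cut away the strata $Z_j$ with $j<r$, because they may carry all the volume. This happens for $\phi=u_1^3+u_2^3$ and $r=1$. They will be removed using the factor $\beta^{\rho/2}$ in the next lemma.

**Lemma 3.** Let $V\subset\mathbb R^{N'}$ be open and $g\in C^\infty(V;\mathbb R)$. Suppose that $\|g''\|\le\beta$ and $\operatorname{vol}\{|\nabla g|\le\varepsilon\}\le C_1\varepsilon^\rho$ for all $\varepsilon>0$, where $\beta>0$ and $\rho\ge0$. Put $K=\lfloor\rho\rfloor+1$. For $a\in C_c^\infty(V)$ and $h\le1$,
$$h^{-\rho/2}\Big|\int e^{ig/h}a\Big|\le c\,C_1\beta^{\rho/2}\|a\|_\infty+C'\sqrt h\,\|a\|_{C^K}.$$
Here $c$ depends only on $N'$ and $\rho$. The constant $C'$ is independent of $h$ and uniform for $a$ supported in a fixed compact set.

*Proof.* Replacing $(g,h,C_1)$ by $(g/\beta,h/\beta,C_1\beta^\rho)$, we may assume $\beta=1$. Substitute $u=\sqrt h\,y$, and put
$$g_h(y)=g(\sqrt hy)/h,\qquad a_h(y)=a(\sqrt hy),\qquad \zeta=\nabla g_h.$$
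First derivatives of $\zeta$ are bounded by $1$. On $\operatorname{supp}a_h$, higher derivatives of $\zeta$ and all derivatives of $a_h$ of positive order are $O(\sqrt h)$.

The operator $T=\langle\zeta\rangle^{-2}(1-i\zeta\cdot\nabla_y)$ fixes $e^{ig_h}$, and its coefficients are symbols of order $-1$ in $\zeta$. Hence
$$|(T^t)^Ka_h|\le\big(c\|a\|_\infty+C'\sqrt h\|a\|_{C^K}\big)\langle\zeta\rangle^{-K}.$$
Since $K>\rho$, a dyadic decomposition gives
$$\int_V\langle\nabla g/\sqrt h\rangle^{-K}du\le c\sum_{l\ge0}2^{-lK}C_1(2^l\sqrt h)^\rho\le c'C_1h^{\rho/2}.\tag{3}$$
Integrating by parts $K$ times proves the lemma. ∎

*Proof of Theorem 2.*

**Step 1: local reduction.** Let $p\in Z_j$. Choose orthonormal coordinates $(u,v)\in\mathbb R^{N-j}\times\mathbb R^j$ along $\ker\phi''(p)$ and its orthogonal complement. By the implicit function theorem, $p$ has a neighbourhood $W=V\times B\Subset D$, a product of balls, with these properties:

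* $|\det\phi_{vv}|$ is bounded below on $W$;
* $\phi_v=0$ in $W$ exactly on a smooth graph $v=\gamma(u)$, with $\gamma(V)\Subset B$.

Put $g(u)=\phi(u,\gamma(u))$ and $R=(-\gamma',I)$. On the graph,
$$\nabla\phi=(\nabla g,0),\qquad \phi''=\begin{pmatrix}g''&0\\0&0\end{pmatrix}+R^T\phi_{vv}R .$$
Thus $Z_j\cap W$ is the part of the graph over $\{\nabla g=0,\ g''=0\}$. On that set,
$$\operatorname{sgn}\phi''=\operatorname{sgn}\phi_{vv},\quad \det{}'\phi''=|\det\phi_{vv}|\det(RR^T),\quad \mathrm d\mathcal H^{N-j}=\det(RR^T)^{1/2}du.\tag{4}$$

For $a\in C_c^\infty(W)$, nondegenerate stationary phase in $v$ [Hö, §7.7] gives
$$\int e^{i\phi/h}a\sim(2\pi h)^{j/2}\sum_{l\ge0}h^l\int_Ve^{ig/h}a_l\,du,\qquad a_0=\frac{e^{i\pi\operatorname{sgn}\phi_{vv}/4}\,a}{|\det\phi_{vv}|^{1/2}}\Big|_{v=\gamma(u)}.\tag{5}$$
Each $a_l$ is supported in the projection of $\operatorname{supp}a$.

**Step 2: integrability.** Take $j=r$ and $0\le b\in C_c(W)$. Substitute $v=\gamma(u)+\sqrt hy$. If $\nabla g(u)=0$, then $\nabla\phi/\sqrt h\to R^T\phi_{vv}y$. Also
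$$\int e^{-\pi|R^T\phi_{vv}y|^2}dy=|\det\phi_{vv}|^{-1}\det(RR^T)^{-1/2}.$$
By (4) and Fatou's lemma,
$$\int_{Z_r}\frac{b\,\mathrm d\mathcal H^{N-r}}{\det'\phi''}\le\liminf_{h\to0}h^{-r/2}\int b\,e^{-\pi|\nabla\phi|^2/h}.$$
Sum over a finite partition of unity on a compact subset of $Z_r$. By (3), applied to $\phi$, the resulting bound is independent of that subset. Since $Z_r$ is σ-compact, the first assertion follows. As $\det'\phi''$ is bounded above, $\mathfrak m$ is a finite measure.

**Step 3: limit measures.** By Lemma 3, the distributions $\Lambda_h=(2\pi h)^{-r/2}e^{i\phi/h}$ are bounded in $\mathcal D'(D)$. So every sequence $h\to0$ has a subsequence along which
$$\Lambda_h\to\Lambda\ \text{ in }\mathcal D'(D),\qquad e^{i\phi/h}\to\theta\ \text{ weak-* in }L^\infty(|\mathfrak m|).$$
It suffices to prove that $\Lambda=\theta\mathfrak m$.

Lemma 3 gives $|\Lambda(a)|\le C\|a\|_\infty$, so $\Lambda$ is a finite complex measure. By nonstationary phase it is carried by $\bigcup_jZ_j$. We examine it in a neighbourhood $W$ of a point of $Z_j$, as in Step 1.

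*Case $j>r$.* By (5), $\Lambda=0$ on $W$.

*Case $j<r$.* If $|\nabla g(u)|\le\varepsilon$ and $|v-\gamma(u)|\le\varepsilon$, with $\varepsilon$ small, then $|\nabla\phi(u,v)|\le C\varepsilon$. By Fubini's theorem,
$$\operatorname{vol}\{u\in V:|\nabla g|\le\varepsilon\}\le C_1\varepsilon^{r-j}.$$
Since $V$ is bounded, this extends to all $\varepsilon>0$. Apply Lemma 3 on $V_\beta=\{\|g''\|<\beta\}$ to each term of (5). The terms with $l\ge1$ vanish in the limit, and we obtain
$$|\Lambda(a)|\le C\beta^{(r-j)/2}\|a\|_\infty\qquad\text{for }a\in C_c^\infty(V_\beta\times B),$$
with $C$ independent of $\beta$. The open set $V_\beta\times B$ contains $Z_j\cap W$ for every $\beta>0$. Hence $|\Lambda|(Z_j\cap W)=0$.

*Case $j=r$.* The integral of $e^{ig/h}a_0$ over the open set $\{\nabla g\ne0\}$ tends to $0$. To see this, approximate $a_0$ in $L^1$ by test functions on that set and integrate by parts.

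The set $\{\nabla g=0,\ g''\ne0\}$ has measure zero, since it lies in the union of the hypersurfaces $\{\partial_ig=0,\ \nabla\partial_ig\ne0\}$. So (4) and (5) give $\Lambda_h(a)=\int e^{i\phi/h}a\,\mathrm d\mathfrak m+o(1)$ for $a\in C_c^\infty(W)$. Thus $\Lambda=\theta\mathfrak m$ on $W$.

Each $Z_j$ is covered by countably many such neighbourhoods. Therefore $\Lambda$ is carried by $Z_r$ and equals $\theta\mathfrak m$. ∎

## 3. The trace as an oscillatory integral

We use broken trajectories, as in [Ch, RS2]. For $|s|\le s_0$ small, write $\Phi_s(y,\eta)=(x,\xi)$. The map $(y,\eta)\mapsto(x,\eta)$ is a diffeomorphism of $\Omega$ onto its image. The function
$$S(s,x,\eta)=y\cdot\eta+\int_0^s(\xi\cdot\dot x-H)\,ds'$$
satisfies $S_x=\xi$, $S_\eta=y$ and $S_s=-H$.

We need the standard short-time parametrix ([Ro, Ch. IV], [DS, Ch. 10]). Let $\psi_1\in C_c^\infty(\Delta)$, and let $a\in C_c^\infty(\Omega)$ or $a=1$. Modulo $O(h^\infty)$ in trace norm, $U(s)\psi_1(\hat H)\operatorname{Op}^w_h(a)$ has kernel
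$$(2\pi h)^{-n}\int e^{i(S(s,x,\eta)-x'\cdot\eta)/h}\,b(s,x,\eta;h)\,d\eta,\qquad b\sim\sum_l h^lb_l .$$
The $b_l$ are supported where $(S_\eta,\eta)\in\operatorname{supp}a\cap H^{-1}(\operatorname{supp}\psi_1)$, and the first transport equation gives
$$b_0=(\det S_{x\eta})^{1/2}\,\big(a\,\psi_1(H)\big)(S_\eta,\eta).$$
This holds uniformly in $s$ and in smooth parameters.

Choose an integer $m\ge2$ such that $s=t/m$ satisfies $|s|\le s_0$ on $\mathcal U$. Take $\tilde\psi\in C_c^\infty(\Delta)$ equal to $1$ on $\operatorname{supp}\psi$. Then
$$U(t)\psi(\hat H)\operatorname{Op}^w_h(\chi(t,\cdot))=\big(U(s)\tilde\psi(\hat H)\big)^{m-1}U(s)\psi(\hat H)\operatorname{Op}^w_h(\chi(t,\cdot)).$$
Insert the parametrix in each factor and take the trace. With $w_j=(x_j,\eta_j)$ for $j\in\mathbb Z/m$, we get
$$G_\chi(h)=\frac{(2\pi h)^{-nm}}{2\pi}\int e^{i\phi/h}A(t,\mathbf w;h)\,dt\,d\mathbf w+O(h^\infty),\tag{6}$$
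$$\phi=Et+\sum_j\big(S(t/m,x_{j+1},\eta_j)-x_j\cdot\eta_j\big),\qquad A\sim\sum_l h^lA_l .$$

Let $z_j=(S_\eta(s,x_{j+1},\eta_j),\eta_j)$ be the starting point of the $j$-th segment, and let $e_j=\Phi_sz_{j-1}-z_j$ be the jump. Then $w_j=z_j+\Pi e_j$, where $\Pi(x,\xi)=(x,0)$. The map $\kappa(t,\mathbf z)=(t,\mathbf w)$ is a diffeomorphism from $\{(t,z_0)\in\mathcal U,\ z_j\in\Omega\}$ onto a bounded open set $D\subset\mathbb R^N$, where $N=2nm+1$. On $D$ the Hessian $\phi''$ is bounded, and $A$ has support in a fixed compact subset.

Differentiating $\phi$ gives
$$(\nabla\phi)\circ\kappa=\mathbf F:=\Big(E-\frac1m\sum_jH(z_j),\ Je_0,\dots,Je_{m-1}\Big).\tag{7}$$
Also $|\det d\kappa|^{-1}=\prod_j\det S_{x\eta}(s,x_{j+1},\eta_j)$.

Put $\iota(t,z)=(t,z,\Phi_sz,\dots,\Phi_{(m-1)s}z)$, so that $\mathbf F\circ\iota=(F,0)$. The critical set of $\phi$ is $\iota(\mathcal C)$, and $\kappa$ fixes it pointwise. On $\mathcal C$,
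$$\phi\circ\iota=\mathcal A,\qquad A_0\circ\iota=\psi(E)\,\chi\,|\det d\kappa|^{-1/2}.\tag{8}$$

If $|\mathbf F|\le\varepsilon$, then $|z_j-\Phi_{js}z_0|\le C\varepsilon$ for $1\le j<m$, and hence $|F(t,z_0)|\le C\varepsilon$. So $(V_k)$ implies
$$\operatorname{vol}\{|\nabla\phi|\le\varepsilon\}\le C\varepsilon^{2n(m-1)}\varepsilon^{2n+1-k}=C\varepsilon^{N-k}.\tag{9}$$

## 4. The Hessian

**Lemma 4.** Let $s_0$ be small enough and let $p\in\mathcal C\cap\mathcal U$. Let $\mathcal J$ be the Euclidean Jacobian of $d\iota|_{\mathcal N}$. At $\iota(p)$:

1. $\ker\phi''=d\iota(\mathcal N)$ and $\ker L^T=\mathcal N$;
2. $|\det d\kappa|\,\det'\phi''=\mathcal J^2\det'L$;
3. $\operatorname{sgn}\phi''=\sigma-2\mu$.

*Proof of 1 and 2.* For square matrices $T$ and $Y$ with $Y$ invertible,
$$\det{}'(TY)=\det{}'T\cdot|\det Y|\cdot\operatorname{Jac}(Y^{-1}|_{\ker T}).\tag{10}$$
Indeed, $|\det Y|$ is the product of the Jacobian of $Y:\ker TY\to\ker T$ and that of the induced map on quotients.

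Put $\mathbf L=d\mathbf F=\phi''\,d\kappa$. Its kernel is $d\iota(\mathcal N)$. On this kernel all $de_j$ vanish, so $d\kappa$ is the identity there. Hence
$$\ker\mathbf L^T=\ker\phi''=\ker\mathbf L=d\iota(\mathcal N),\qquad \det{}'\mathbf L=|\det d\kappa|\det{}'\phi''.$$

Now let $\Xi(t,\mathbf z)=(t,z_0,Je_1,\dots,Je_{m-1})$. Its differential is block triangular with $|\det d\Xi|=1$, and $d\Xi^{-1}(\zeta,0)=d\iota\,\zeta$. Since $\mathbf F\circ\iota=(F,0)$,
$$\mathbf L=P\,(L\oplus I)\,d\Xi,\qquad P=\begin{pmatrix}I&*\\0&I\end{pmatrix}.$$
The matrix $P^T$ maps $\ker\mathbf L^T$ onto $\ker L^T\oplus0$ and preserves the first $2n+1$ coordinates. Thus $P^Td\iota\,\zeta=(\zeta,0)$ for $\zeta\in\mathcal N$, and $\ker L^T=\mathcal N$.

Apply (10) to the factor $d\Xi$ and, after transposing, to the factor $P$. Each contributes $\mathcal J$, so $\det'\mathbf L=\mathcal J^2\det'L$.

*Proof of 3.* Write $\phi''=\begin{pmatrix}a&b^T\\b&B\end{pmatrix}$, where $B=\phi_{\mathbf{ww}}$.

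We have $b\in\operatorname{Ran}B$ exactly when $\phi''(1,\mathbf y)=(c,0)$ for some $\mathbf y$ and $c$. In that case $\phi''$ is congruent to $(c)\oplus B$. Otherwise $\operatorname{rank}\phi''=\operatorname{rank}B+2$, and interlacing gives $\operatorname{sgn}\phi''=\operatorname{sgn}B$.

The map $d\kappa$ preserves the $t$-component. By (7), the equation $\phi''(1,\mathbf y)=(c,0)$ is therefore solvable exactly when $L(1,-v)=(c,0)$ is. The latter says that $(M-I)v=X$ and $c=dH(v)$. Hence
$$\operatorname{sgn}\phi''=\sigma+\operatorname{sgn}B.$$

It remains to show that $\operatorname{sgn}B=-2\mu$. Identities of this type appear in [RS2]; here is a proof in our conventions.

Let $\mathcal Q$ be a ball of quadratic forms in $(x,\eta)$, centred at $Q^0=x\cdot\eta$, on which $\det Q_{x\eta}\ne0$. Each $Q\in\mathcal Q$ generates the symplectic map $(Q_\eta,\eta)\mapsto(x,Q_x)$. Fix $\delta>0$ with $Q^*=Q^0-\delta(|x|^2+|\eta|^2)\in\mathcal Q$. For small $s_0$, the generating form $Q$ of each $d\Phi_{s'}(z')$, with $|s'|\le s_0$ and $z'\in\Omega$, lies in $\mathcal Q$, and $Q-Q^*$ is positive definite.

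Let $Q_j$ generate $d\Phi_s(z_j)$. Then $B$ is the Hessian of
$$\sum_j\big(Q_j(x_{j+1},\eta_j)-x_j\cdot\eta_j\big).\tag{11}$$
Start instead with all forms equal to $Q^0$. Then (11) is odd in $\eta$, so it has signature $0$. For $j=0,\dots,m-1$ in turn, move the $j$-th form along the segments $Q^0\to Q^*\to Q_j$.

This gives a path $B_\lambda$ of Hessians and a path $M_\lambda$ of products of the generated maps. Since $\mathcal Q$ is convex, $M_\lambda$ is homotopic with fixed endpoints to the linearized flow, and so has index $\mu$.

As in (7), $\ker B_\lambda$ consists of the closed chains $(w_j)$ of the linear maps, and $\mathbf w\mapsto w_0$ identifies it with $\ker(M_\lambda-I)$. While the $j$-th form moves, all later factors are the identity, so $w_{j+1}=w_0$ on the kernel. Write $\dot M_\lambda=J\Gamma M_\lambda$. The Hamilton–Jacobi equation is $\dot Q(x,\eta)=-\frac12\langle\Gamma v,v\rangle$ with $v=(x,Q_x)$. Therefore
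$$\langle\dot B_\lambda\mathbf w,\mathbf w\rangle=-\langle\Gamma w_0,w_0\rangle\qquad\text{for }\mathbf w\in\ker B_\lambda .$$
On each segment $\dot Q$ is definite, so all crossings are nondegenerate. By first-order perturbation of eigenvalues, the change of $\frac12\operatorname{sgn}B_\lambda$ along a segment is the sum of the signatures of $\dot B_\lambda|_{\ker B_\lambda}$, endpoints having weight $\frac12$. Summing over the segments gives $\frac12\operatorname{sgn}B=-\mu$. ∎

## 5. Proof of Theorem 1

We first record a local fact. Near $p\in\mathcal C$, choose $2n+1-\nu(p)$ components of $F$ with independent differentials. Their common zero set is a submanifold $\mathcal S_p$ of dimension $\nu(p)$ that locally contains $\mathcal C$. Its tangent space at each nearby point $p'\in\mathcal C_{\nu(p)}$ is $\mathcal N(p')$.

By (9), Theorem 2 applies to (6) with $r=N-k$. The terms $h^lA_l$ with $l\ge1$ contribute $O(h)$ to the bracket in (2), by Lemma 3. The prefactor is
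$$(2\pi h)^{-nm+r/2}=(2\pi h)^{(1-k)/2}.$$
By Lemma 4, $Z_r=\iota(\mathcal C_k\cap\mathcal U)$. By the area formula on the manifolds $\mathcal S_p$, the measure $\mathcal H^k$ on $Z_r$ pulls back to $\mathcal J\,\mathcal H^k$ on $\mathcal C_k$. Lemma 4 also gives
$$|\det d\kappa|^{-1/2}\,\frac{e^{i\pi\operatorname{sgn}\phi''/4}}{\sqrt{\det'\phi''}}\,\mathcal J=d .$$
Together with (8), this proves (2).

The factors $\mathcal J$ and $|\det d\kappa|$ are bounded above and below, so Theorem 2 gives $d\in L^2$. Since $|d|$ is bounded below, $\mathcal H^k(\mathcal C_k\cap\mathcal U)<\infty$.

**(a)** Cover $\mathcal C\cap\operatorname{supp}\chi$ by finitely many small balls, on the closure of each of which $2n+1-k$ components of $F$ form part of a coordinate system. The rest of $\operatorname{supp}\chi$ has a neighbourhood on which $|F|\ge c>0$. The union of these sets satisfies $(V_k)$.

**(b)** By Lemma 4, $\phi$ is Morse–Bott along the image of the clean set. So $\phi$ and $\operatorname{sgn}\phi''$ are constant there. In (5) the function $g$ is constant, which gives the expansion.

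**(c)** Here $\phi$ is analytic, so it has finitely many critical values on the support of $A$. By Malgrange's theorem [Ma], each integral $\int e^{i\phi/h}A_l$ has an asymptotic expansion in terms $e^{ic/h}h^\alpha(\log h)^q$. In these terms $c$ is a critical value, $q<N$, and $\alpha$ runs through finitely many increasing arithmetic progressions.

The integral in (2) is a finite sum $\sum_cb_ce^{ic/h}$, so the error in (2) has an expansion of the same type. A nonzero finite exponential sum in $1/h$ does not tend to $0$. Since the error is $o(1)$, only positive powers of $h$ occur in its expansion. ∎

## 6. The Creagh–Littlejohn formula

We first put $|d|$ in symplectically invariant form. The bilinear form $\ell(\zeta,\zeta')=\langle L\zeta,\zeta'\rangle$ is
$$\ell\big((\tau,\alpha),(\tau',\alpha')\big)=\omega((M-I)\alpha,\alpha')-\tau\,dH(\alpha')-\tau'dH(\alpha).$$
By Lemma 4, its left and right kernels both equal $\mathcal N$. For any basis $\zeta_1,\dots,\zeta_{2n+1}$ whose first $k$ vectors span $\mathcal N$, where $k=\nu(p)$,
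$$|d|\cdot|\zeta_1\wedge\dots\wedge\zeta_k|=\frac{|\det(\zeta_1,\dots,\zeta_{2n+1})|}{|\det(\ell(\zeta_i,\zeta_j))_{i,j>k}|^{1/2}}.\tag{12}$$
Indeed, this is (1) for an orthonormal basis, and both sides transform alike under a change of adapted basis. In particular, $|d|\,\mathcal H^k$ is invariant under symplectomorphisms that preserve $H$.

Let a compact connected Lie group $G$ act in a Hamiltonian way, preserving $H$, with equivariant moment map $\mathsf P$. The action need not be linear or free. Let $(T,z)\in\mathcal C$ with $T\ne0$ and $X(z)\ne0$. Let $\gamma$ be the orbit of $z$, and put $Y=G\gamma$. The moment map fibres $Y$ over a coadjoint orbit $\mathcal O$, with fibre $Y_0=G_{\mathsf P(z)}\gamma$ through $z$.

Put $K=T_zY$. Its symplectic orthogonal is $K^\omega=\ker dH\cap\ker d\mathsf P$, and $K_0:=K\cap K^\omega=T_zY_0$. Since $M=I$ on $K$, the range of $M-I$ lies in $K^\omega$. So $M$ induces a map $\overline M$ on $K^\omega/K_0$, the reduced monodromy. Assume that $\overline M-I$ is invertible.

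Choose a basis $u_0=X,u_1,\dots,u_q$ of $K_0$, and vectors $v_0,\dots,v_q$ with $\omega(u_i,v_j)=\delta_{ij}$. Adding elements of $K^\omega$ to the $v_j$, we can arrange that
$$(M-I)v_j=\sum_{i=0}^q\Theta_{ij}u_i .$$
Put $\Theta=(\Theta_{ij})_{1\le i,j\le q}$. This matrix measures how the drift along the symmetry directions varies with the conserved momenta, at fixed energy.

**Corollary 5.** If $\overline M-I$ and $\Theta$ are invertible, then $\{T\}\times Y$ is a clean component of $\mathcal C$. Its contribution to $\mathcal G_E(h)$ is
$$\frac{(2\pi h)^{(1-\dim Y)/2}}{2\pi}\left(\psi(E)\hat f(T)\,e^{i\mathcal A/h+i\pi(\sigma-2\mu)/4}\,\frac{\operatorname{vol}(Y_0)\operatorname{vol}(\mathcal O)}{\sqrt{|\det\Theta\,\det(\overline M-I)|}}+O(h)\right).$$
Here $\operatorname{vol}(\mathcal O)$ is the symplectic volume. The volume of $Y_0$ is taken for the $(\mathbb R\times G_{\mathsf P(z)})$-invariant density equal to $1$ on $(u_0,\dots,u_q)$.

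*Proof.* Let $(c_i)$ lift a symplectic basis of $K/K_0\cong T_{\mathsf P(z)}\mathcal O$, and let $(n_i)$ lift one of $K^\omega/K_0$. The Gram matrix of $\omega$ in the basis $(u,c,n,v)$ has determinant $1$, so this basis has volume $1$.

The vectors $\partial_t,v_j,n_i$ span a complement of $\{0\}\times K$. Since $dH=-\omega(X,\cdot)$,
$$\ell(\partial_t,\partial_t)=\ell(\partial_t,n_i)=\ell(v_j,n_i)=0,\qquad \ell(\partial_t,v_j)=\ell(v_j,\partial_t)=\delta_{0j},\qquad \ell(v_j,v_i)=\Theta_{ij}.$$
On the $n_i$, the form $\ell$ is $\omega((\overline M-I)\cdot,\cdot)$. The matrix of $\ell$ on this complement is thus block triangular, with determinant $\pm\det\Theta\det(\overline M-I)\ne0$.

Hence $\mathcal N=\{0\}\times K$. Locally $\{T\}\times Y\subset\mathcal C\subset\mathcal S_p$, and the two outer manifolds have the same dimension. So the three sets coincide near $(T,z)$ and, by symmetry, near every point of $\{T\}\times Y$. This proves that it is a clean component.

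By (12) and invariance, $|d|\,\mathcal H^{\dim Y}$ is the product of the fibre density and the symplectic density of $\mathcal O$, divided by $|\det\Theta\det(\overline M-I)|^{1/2}$. Now apply Theorem 1(b). ∎

## 7. Two non-clean examples

Write $I_j=(x_j^2+\xi_j^2)/2$, with conjugate angles $\theta_j$.

### A singular periodic set with unbounded density

Let $n=3$ and $E>0$. Write $(x_2,\xi_2,x_3,\xi_3)=(y,v)\in\mathbb R^3\times\mathbb R$. Near the circle $\{I_1=E,\ y=0,\ v=0\}$, take $H=I_1+Q$ with $Q=|y|^2v^2$. For $t$ near $2\pi$,
$$|F|\asymp|t-2\pi|+|H-E|+|\nabla Q|,\qquad \nu=1+\dim\ker Q''\ \text{ on }\mathcal C.$$
So $\mathcal C$ is the union of a 4-manifold $\{v=0\}$ and a 2-manifold $\{y=0\}$. They cross along the circle, where $\nu=5$.

Since $|\nabla Q|\ge2|y|^2|v|$ and $|y|^{-2}$ is locally integrable on $\mathbb R^3$, condition $(V_4)$ holds. On the connected set $\mathcal C_4=\{v=0,\ y\ne0\}$, the density has constant phase and $|d|\asymp|y|^{-1}$. Take $\psi(E)\ne0$, and $\chi\ge0$ supported near the circle and positive on it. Then
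$$G_\chi(h)\sim c\,h^{-3/2}e^{2\pi iE/h},\qquad c\neq0 .$$
The clean theory does not apply here, and the error term in [PP] is $o(h^{-2})$.

### A Cantor family with no expansion of the usual type

Let $n\ge3$, $E=1$ and
$$H=I_1+I_2-g(I_2)+\tfrac12\sum_{j\ge3}I_j .$$
Take $g(0)=0$ and $g'\in C_c^\infty(\mathbb R)$ with $0\le g'\le\frac12$. Suppose the zero set of $g'$ in $[0,2]$ is a Cantor set $\mathcal K\subset(0,1)$ of positive measure.

For $t$ close to $2\pi$, the set $\mathcal C$ consists of one orbit with $\nu=1$ and of
$$\mathcal C_3=\{t=2\pi,\ H=1,\ I_2\in\mathcal K,\ I_j=0\text{ for }j\ge3\}.$$
On $\mathcal C_3$ we have $g''=0$, so $M=I_{\mathbb R^4}\oplus(-I_{\mathbb R^{2n-4}})$. There $\sigma=0$, $\mu=n+2$ and $\mathcal A=2\pi(1+g(I_2))$. By (12), $|d|\,\mathrm d\mathcal H^3=2^{2-n}d\theta_1\,d\theta_2\,dI_2$. For $\hat f$ supported near $2\pi$, Theorem 1(a) gives
$$\mathcal G_1(h)=\frac{\psi(1)\hat f(2\pi)}{(2i)^{n-2}\,h}\int_{\mathcal K}e^{2\pi i(1+g(u))/h}\,du+o(h^{-1}).$$

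Since $g$ is injective on $\mathcal K$, the distribution of actions has no atoms. By Wiener's theorem, the integral has mean square zero as a function of $1/h$.

It need not tend to zero, however. Let $g'$ equal $\beta_l/q_l$ on the $l$-th bounded gap of $\mathcal K$, where $\beta_l\geq 0$ is a smooth bump of integral $1$, positive exactly on that gap. Choose integers $q_l$ with $q_l\mid q_{l+1}$ and $q_{l+1}/q_l\to\infty$, growing fast enough that $g'$ is smooth and at most $\frac12$. Then
$$q_l\big(g(u)-g(\min\mathcal K)\big)\in\mathbb Z+o(1)\qquad\text{uniformly for }u\in\mathcal K.$$
Along $h=1/q_l$, the modulus of the integral therefore tends to $|\mathcal K|>0$.

So the leading coefficient cannot be approximated within $o(1)$ by any finite or absolutely convergent sum $\sum_Yc_Ye^{i\mathcal A_Y/h}$. In general, the integral in (2) cannot be replaced by a sum over components.
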